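# Bounds on Mechanical and Electrical Anharmonicity in the C₆₀ Infrared Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact upper bound is derived for the infrared (IR) absorption that anharmonic interatomic forces can produce in C₆₀ through a linear dipole moment. It holds for any potential and temperature, includes all multiphonon processes and resonances, and is optimal for a narrow band. Any excess over it gives a lower bound on electrical anharmonicity, with the interference of the two mechanisms included. For anharmonic bond stretching the bound is evaluated without normal-mode eigenvectors. With generous parameters, it limits the low-temperature mechanical absorption above 2300 cm⁻¹ to 1.7 km/mol. If the emission is thermal, the combination bands recently observed in the nebula Tc 1 exceed the mechanical limit by a factor of about 7 at 750 K and about 2 at 1500 K.

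PACS numbers: 33.20.Ea, 33.20.Tp, 33.70.-w, 78.30.-j

## I. INTRODUCTION

The vibrational spectrum of C₆₀ is used both to probe fullerene solids and to identify the molecule in space. Icosahedral symmetry leaves four IR-active fundamentals, the $T_{1u}$ modes at 528, 577, 1183, and 1429 cm⁻¹. Thick films and crystals show many further absorptions, extending to about 3200 cm⁻¹, most of which are assigned to combination modes [1,2]. Nine such features between 1925 and 2884 cm⁻¹ have now been seen in emission from the planetary nebula Tc 1 [3].

A combination mode can gain intensity from anharmonic forces (mechanical anharmonicity, MA) or from a nonlinear dependence of the dipole moment on the displacements (electrical anharmonicity, EA) [4]. Fabian [5] computed the two spectra separately and concluded from their appearance that EA prevails in C₆₀. That comparison was qualitative. It used one force field, fitted dipole models, and lowest-order perturbation theory, and it omitted resonances and interference.

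The most complete later calculation I know of is that of Giese *et al.* [3], who used density-functional theory with second-order vibrational perturbation theory. It reproduces the observed band pattern. It is, however, limited to second order in a spectrum with many resonances, and no separation of the two mechanisms is reported.

The goal of this paper is to replace the comparison of model spectra by an inequality. The mechanical line strengths $S^{\rm MA}_t$ in a frequency window above the fundamentals are shown to satisfy

$$\sum_t \frac{S^{\rm MA}_t}{W(\omega_t)}\le\kappa .$$

The envelope $W$ depends only on the four first-order bands and on the equal-time fluctuation of the force constants. The constant $\kappa$ is explicit and close to one. Each mechanical band uses up a definite share of this total, whatever its assignment or order.

The basic tools are known. Oscillator-strength sum rules have been applied to anharmonic band intensities [6]. Expressing spectral moments through equal-time averages is the basis of the moment method [7]. Bounding the leakage from an almost invariant subspace by a residual divided by a gap is the idea of Davis and Kahan [8]. To my knowledge the envelope inequality and its evaluation for C₆₀ are new.

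Section II derives the mechanical bound and evaluates it for anharmonic bonds. Section III turns it into a bound on EA and compares it with observation. Section IV gives the conclusions.

## II. MECHANICAL ANHARMONICITY BOUND

The 174 mass-weighted vibrational coordinates $Q$ are governed by

$$H=\tfrac12 P^2+V(Q). \tag{1}$$

As in Ref. [5], rotation, crystal fields, and isotopic disorder are left out. The potential $V$ and the dipole moment $\mu^\alpha(Q)$, $\alpha=x,y,z$, respect the $I_h$ symmetry and are otherwise arbitrary smooth functions. It is assumed that $V$ is confining and that the thermal averages $\langle\cdots\rangle$ below are finite.

Let $|l\rangle$ be real eigenstates of $H$, with thermal populations $p_l$. For a transition $t=(l\to l')$ of frequency $\omega_t>0$ and a real function $f(Q)$, define the amplitude

$$f_t=\left[\frac{2\omega_t}{\hbar}(p_l-p_{l'})\right]^{1/2}\langle l'|f|l\rangle . \tag{2}$$

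The integrated absorption of the line is $S_t=\sum_\alpha(\mu_t^\alpha)^2$, up to a universal factor that converts it to km/mol.

Insert eigenstates into the identities $[f,[H,g]]=\hbar^2\nabla f\cdot\nabla g$ and $[H,[H,Q]]=\hbar^2\nabla V$. This gives

$$\sum_t f_tg_t=\langle\nabla f\cdot\nabla g\rangle, \tag{3}$$

$$\omega_t^2\,Q_t=(\nabla V)_t . \tag{4}$$

The two mechanisms can be defined without any expansion. Put

$$\mu^\alpha_{\rm MA}=\langle\nabla\mu^\alpha\rangle\cdot Q,\qquad \mu^\alpha_{\rm EA}=\mu^\alpha-\mu^\alpha_{\rm MA}. \tag{5}$$

The corresponding strengths $S_t^{\rm MA}$ and $S_t^{\rm EA}$ are both taken between the exact eigenstates. For a linear dipole the first is the whole spectrum. For a harmonic potential and a quadratic dipole the second is the EA spectrum of Ref. [5].

Let $V''$ be the Hessian, $K=\langle V''\rangle$, and $\delta V''=V''-K$. The matrix $K$ has four orthonormal $T_{1u}$ triplets of eigenvectors $e_{j\alpha}$, with eigenvalues $\bar\omega_j^2$. By symmetry,

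$$\mu^\alpha_{\rm MA}=\sum_{j=1}^4M_jQ_{j\alpha},\qquad Q_{j\alpha}=e_{j\alpha}\cdot Q .$$

The first-order intensities are $I_j=3M_j^2$.

Choose reference frequencies $\omega_1<\dots<\omega_4$, in practice the observed ones. The anharmonic part of the restoring force on mode $j\alpha$ is

$$R_{j\alpha}=e_{j\alpha}\cdot\nabla V-\omega_j^2Q_{j\alpha}.$$

Its gradient is $(V''-\omega_j^2)e_{j\alpha}$. Equations (3) and (4) therefore give

$$(R_{j\alpha})_t=(\omega_t^2-\omega_j^2)(Q_{j\alpha})_t , \tag{6}$$

$$\sum_t (R_{j\alpha})_t(R_{k\alpha})_t=\Lambda_{jk}\equiv\langle\delta V''e_{j\alpha}\cdot\delta V''e_{k\alpha}\rangle+\delta_{jk}(\bar\omega_j^2-\omega_j^2)^2 . \tag{7}$$

There is no sum over $\alpha$, and $\Lambda$ does not depend on it. This $4\times4$ matrix is an equal-time average and contains no resonance denominators.

Let $\gamma_j>0$ be any numbers for which $\Lambda\le{\rm diag}(\gamma_j^2)$ as quadratic forms, and define the envelope

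$$W(\omega)=\sum_{j=1}^4\frac{\gamma_j^2I_j}{(\omega^2-\omega_j^2)^2}. \tag{8}$$

The main result is that, for every window $\Delta=[\omega_-,\omega_+]$ with $\omega_4<\omega_-\le\omega_+\le\infty$,

$$\sum_{\omega_t\in\Delta}\frac{S_t^{\rm MA}}{W(\omega_t)}\le\kappa=\left(1+\frac{\theta}{2}\right)^2, \tag{9}$$

where

$$\theta=\frac12\ln\frac{(\omega_-^2-\omega_1^2)(\omega_+^2-\omega_4^2)}{(\omega_-^2-\omega_4^2)(\omega_+^2-\omega_1^2)} . \tag{10}$$

To prove it, fix $\alpha$ and write $x=\omega^2$. Let $s_t$ be the vector with the four components $(R_{j\alpha})_t/\gamma_j$. By Eq. (7), every constant vector $v$ satisfies

$$\sum_t(v\cdot s_t)^2\le|v|^2 . \tag{11}$$

By Eq. (6), the mechanical amplitude is $g(x_t)\cdot s_t$, where

$$g_j(x)=\frac{\gamma_jM_j}{x-x_j},\qquad 3|g|^2=W .$$

Put $\hat g=g/|g|$, and for a vector function $v(x)$ introduce the seminorm

$$\|v\|^2=\sum_{\omega_t\in\Delta}[v(x_t)\cdot s_t]^2 .$$

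The left side of Eq. (9) is the average of $\|\hat g\|^2$ over the three polarizations.

For a finite window,

$$\hat g(x)=\frac{\hat g(x_-)+\hat g(x_+)}{2}+\frac12\int_{x_-}^{x_+}{\rm sgn}(x-y)\,\hat g'(y)\,dy . \tag{12}$$

The first term is a constant vector of length at most one. For each $y$ the integrand is a constant vector times a sign, so Eq. (11) bounds its seminorm by $|\hat g'(y)|$. The triangle inequality gives

$$\|\hat g\|\le1+\frac L2,\qquad L=\int_{x_-}^{x_+}|\hat g'(y)|\,dy . \tag{13}$$

It remains to bound the length $L$. With $c_j=1/(x-x_j)$ and $\bar c=\sum_j\hat g_j^2c_j$, differentiation gives $\hat g_j'=-(c_j-\bar c)\hat g_j$. Thus $|\hat g'|$ is the standard deviation of the numbers $c_j$ with weights $\hat g_j^2$. It cannot exceed half their range, which is $(c_4-c_1)/2$. Integration gives $L\le\theta$ and proves Eq. (9). The case $\omega_+=\infty$ follows as a limit.

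The sum in Eq. (9) runs over exact eigenstates. It therefore includes combinations of any number of phonons, hot bands, and Fermi resonances.

For a narrow window $\kappa\to1$, and this value cannot be lowered. Take a harmonic potential with an even and an odd silent mode whose frequencies add to $\omega$. Let $B_\alpha$ be the $T_{1u}$ component of their product. Add the coupling $\eta\sum_{j\alpha}a_jQ_{j\alpha}B_\alpha$, together with a stabilizing quartic term of order $\eta^2$.

At zero temperature and to leading order in $\eta$, the force $R_{j\alpha}=\eta a_jB_\alpha$ excites only the line at $\omega$. For any $\gamma_j$ proportional to $\eta$, the $a_j$ can be chosen so that $s_t=\hat g(\omega^2)$ on that line. Then Eq. (11) holds, and the left side of Eq. (9) tends to one as $\eta\to0$.

Two such lines at the ends of a window can be given orthonormal vectors $s_t$. Placed symmetrically in the plane of $\hat g(x_-)$ and $\hat g(x_+)$, they yield $1+\sin\vartheta$, where $\vartheta$ is the angle between these two vectors. Hence Eq. (13) is also optimal to first order in the width of the window.

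To use Eq. (9) one needs the $\gamma_j$. Consider the potentials

$$V=V_0+\sum_{b=1}^{90}\phi_b(|{\bf d}_b|), \tag{14}$$

where $V_0$ is any symmetric quadratic form, ${\bf d}_b$ is a bond vector, and the bond potentials $\phi_b$ are arbitrary. This class contains the Morse model of Ref. [5]. It also allows any harmonic force field, including an exact one.

Let ${\bf n}_b$ be the equilibrium bond direction and $\Pi_b=1-{\bf n}_b{\bf n}_b^T$. Let $h_b$ be the $3\times3$ Hessian of $\phi_b$ with respect to ${\bf d}_b$, and put $\delta h_b=h_b-\langle h_b\rangle$. For a displacement pattern $e$, let ${\bf v}_b$ be the difference of its values at the two ends of bond $b$. Its components along and across the bond are $v_{b\parallel}$ and ${\bf v}_{b\perp}$.

Choose a stretching constant $k$ such that the rest of the mean force field is stable:

$$\frac km\sum_bv_{b\parallel}^2\le e\cdot Ke\quad\text{for all }e, \tag{15}$$

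where $m$ is the carbon mass. Let the dimensionless numbers $\epsilon$, $\tau$, $\zeta$ bound the fluctuations of every bond:

$$\langle({\bf n}\cdot\delta h\,{\bf n})^2\rangle\le k^2\epsilon^2,\qquad\langle|\Pi\,\delta h\,{\bf n}|^2\rangle\le k^2\tau^2,\qquad\langle(\Pi\,\delta h\,\Pi)^2\rangle\le k^2\zeta^2\Pi . \tag{16}$$

They measure the fluctuations of stiffness, tilt, and tension, respectively.

The form $V_0$ drops out of $\delta V''$. With ${\bf y}_b=\delta h_b{\bf v}_b$,

$$|\delta V''e|^2\le\frac1{m^2}\sum_{a=1}^{60}\Big|\sum_{b\ni a}\pm{\bf y}_b\Big|^2 , \tag{17}$$

where $a$ labels atoms. The inequality sign arises because rigid motions are projected out on the left.

The three bonds at an atom make angles of 108°, 120°, and 120°. The matrix $\sum_{b\ni a}{\bf n}_b{\bf n}_b^T$ has the same eigenvalues as their Gram matrix, namely $\lambda=1.569$, 1.309, and 0.122. With $Z_b=2{\bf n}_b{\bf n}_b^T+7\Pi_b$ it follows that

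$$\sum_{b\ni a}Z_b^{-1}\le\frac5{14}\lambda+\frac37<1 .$$

For any unit vector ${\bf z}$ the Cauchy-Schwarz inequality now gives

$$\Big({\bf z}\cdot\sum_{b\ni a}\pm{\bf y}_b\Big)^2\le\Big(\sum_{b\ni a}{\bf z}\cdot Z_b^{-1}{\bf z}\Big)\sum_{b\ni a}{\bf y}_b\cdot Z_b{\bf y}_b\le\sum_{b\ni a}\left(2y_{b\parallel}^2+7y_{b\perp}^2\right). \tag{18}$$

Nothing has been assumed about correlations between different bonds.

Every bond of C₆₀ is bisected by a perpendicular mirror plane. The thermal distribution of ${\bf d}_b$ is therefore even in its transverse part. Under this reflection the longitudinal and transverse diagonal blocks of $h_b$ are even, while the mixed blocks are odd. Cross terms average to zero, and Eq. (16) gives

$$\langle y_\parallel^2\rangle\le k^2(\epsilon^2v_\parallel^2+\tau^2v_\perp^2),\qquad\langle y_\perp^2\rangle\le k^2(\tau^2v_\parallel^2+\zeta^2v_\perp^2). \tag{19}$$

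Each bond occurs twice in Eq. (17), so

$$\langle|\delta V''e|^2\rangle\le\frac{2k^2}{m^2}\sum_b\left[(2\epsilon^2+5\tau^2-7\zeta^2)v_{b\parallel}^2+(2\tau^2+7\zeta^2)|{\bf v}_b|^2\right]. \tag{20}$$

The first coefficient may be taken nonnegative, by enlarging $\epsilon$ if necessary. Apply Eq. (15) to the first term. Apply $\sum_b|{\bf v}_b|^2\le6|e|^2$, which holds because each atom has three bonds, to the second. With $\omega_0^2=2k/m$, an admissible choice in Eq. (8) is then

$$\gamma_j^2=A\bar\omega_j^2+B+(\bar\omega_j^2-\omega_j^2)^2, \tag{21}$$

$$A=\omega_0^2(2\epsilon^2+5\tau^2-7\zeta^2),\qquad B=3\omega_0^4(2\tau^2+7\zeta^2).$$

This result holds to all orders and involves no eigenvectors or silent-mode frequencies.

Approximations enter only through the numerical inputs, which are chosen as follows.

(i) The $I_j$ are identified with the strengths measured in a neon matrix, 27, 11, 10.4, and 11 km/mol [9]. Each $\bar\omega_j^2$ is allowed to differ from the observed $\omega_j^2$ by 6%.

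(ii) On the $A_g$ modes, the largest eigenvalue of the left side of Eq. (15) is $\lambda\omega_0^2$. The $A_g(2)$ frequency of 1470 cm⁻¹ thus limits $\omega_0$ to about 1170 cm⁻¹, and this largest value is used.

(iii) For a Morse bond with exponent $\alpha_M$, length $r=1.44$ Å, and mean square stretch $\sigma^2$, the leading-order values are $\epsilon=3\alpha_M\sigma$ and $\zeta=\sigma/r$. I take $\alpha_M=2.0$ Å⁻¹, against 1.6 Å⁻¹ in Ref. [5]. For $\sigma^2$ I use the value for an isolated bond, $(\hbar/m\omega_0)\coth(\hbar\omega_0/2k_BT)$.

(iv) To leading order $\tau^2=\langle d_\perp^2\rangle/r^2$. It is estimated by treating neighboring atoms as uncorrelated, $\tau^2=(2\langle u^2\rangle-\sigma^2)/r^2$, and rounding up. This should be an overestimate, because the soft modes move neighbors together. The atomic mean square displacement $\langle u^2\rangle$ follows from the known frequencies [10], for which $\sum\omega^{-1}\approx0.235$ cm and $\sum\omega^{-2}\approx4.1\times10^{-4}$ cm². It is about 0.0055, 0.011, and 0.021 Å² at 0, 750, and 1500 K.

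TABLE I. Inputs and resulting bounds. $A$ is in $10^6$ cm⁻². $B$ and $\gamma_j^2$ are in $10^{12}$ cm⁻⁴.

| $T$ (K) | $\epsilon^2$ | $\tau^2$ | $\zeta^2$ | $A$ | $B$ | $\gamma_1^2$ | $\gamma_2^2$ | $\gamma_3^2$ | $\gamma_4^2$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.086 | 0.005 | 0.0012 | 0.26 | 0.10 | 0.18 | 0.19 | 0.50 | 0.68 |
| 750 | 0.107 | 0.010 | 0.0014 | 0.35 | 0.17 | 0.27 | 0.29 | 0.69 | 0.94 |
| 1500 | 0.170 | 0.018 | 0.0023 | 0.57 | 0.29 | 0.46 | 0.49 | 1.14 | 1.53 |

The first row also applies at 77 K. It gives $W=4.7$, 1.33, and 0.47 km/mol at 1900, 2300, and 2800 cm⁻¹. Since $W$ decreases, the total mechanical absorption above $\omega_-$ is at most $\kappa W(\omega_-)$. With $\kappa=1.23$ and 1.14, respectively,

$$\sum_{\omega_t\ge2300\ {\rm cm}^{-1}}S_t^{\rm MA}\le1.7\ {\rm km/mol},\qquad\sum_{\omega_t\ge2800\ {\rm cm}^{-1}}S_t^{\rm MA}\le0.55\ {\rm km/mol}. \tag{22}$$

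These are less than 3% and 1% of the strength of the fundamentals. The Morse parameters of Ref. [5] lower all the limits by about a third.

## III. ELECTRICAL ANHARMONICITY BOUND

From a measured spectrum form the number

$$Y=\frac1\kappa\sum_{\omega_t\in\Delta}\frac{S_t}{W(\omega_t)} . \tag{23}$$

Define $Y_{\rm MA}$ and $Y_{\rm EA}$ in the same way from the two parts of the dipole. The amplitudes add, $\mu_t=(\mu_{\rm MA})_t+(\mu_{\rm EA})_t$, and $\sqrt Y$ is a Euclidean norm of the amplitudes. Equation (9) states that $Y_{\rm MA}\le1$. The triangle inequality therefore gives

$$\left|\sqrt{Y_{\rm EA}}-\sqrt Y\right|\le1 . \tag{24}$$

This holds whatever the signs of the interference terms. Three conclusions follow:

(i) If $Y>1$, the dipole moment is nonlinear.

(ii) If $Y>4$, the electrical part of the weighted spectrum exceeds the mechanical part.

(iii) If $Y>1$, the dipole derivatives must fluctuate by a definite amount. By Eq. (3) and the decrease of $W$,

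$$\sum_\alpha\left\langle\big|\nabla\mu^\alpha-\langle\nabla\mu^\alpha\rangle\big|^2\right\rangle=\sum_tS_t^{\rm EA}\ge\kappa W(\omega_+)\left(\sqrt Y-1\right)^2 . \tag{25}$$

No assignment of lines to normal modes is needed.

The cleanest application would use low-temperature laboratory strengths of the bands above 1900 cm⁻¹. I have not found tabulated absolute values, and use the emission of Tc 1 instead.

In a thermal state, the power emitted in a line is proportional to $\omega_t^3N(\omega_t)S_t$, where $N$ is the Bose factor. This follows from Eq. (2) and $p_{l'}/(p_l-p_{l'})=N(\omega_t)$. The 8.5 μm band, $T_{1u}(3)$, is the only fundamental not blended with C₇₀ [11]. Take its strength to be $I_3$ and use its flux $F_3$ for normalization. Equation (9) becomes

$$\sum_{\omega_t\in\Delta}\frac{F_t^{\rm MA}}{\Phi(\omega_t)}\le F_3,\qquad\Phi(\omega)=\frac{\kappa W(\omega)}{I_3}\,\frac{\omega^3N(\omega)}{\omega_3^3N(\omega_3)} . \tag{26}$$

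Both the $\gamma_j$ of Table I and the ratio $N(\omega)/N(\omega_3)$ increase with temperature. Equation (26), evaluated at $T$, therefore holds for any mixture of temperatures up to $T$, such as a cooling cascade. Equation (24) holds as well, with

$$Y=\frac1{F_3}\sum_{\omega_t\in\Delta}\frac{F_t}{\Phi(\omega_t)} .$$

Two temperatures are considered. The value 750 K is the one adopted in Ref. [11] to model fullerene fluorescence. The value 1500 K is slightly above the peak reached after absorption of a 13.6 eV photon. All nine features of Ref. [3] lie in the window 1900–2950 cm⁻¹, for which $\kappa=1.28$.

TABLE II. Values of $\Phi$ at the four lowest observed features and at the lowest component of the 4.3 μm feature. Frequencies are in cm⁻¹.

| $T$ (K) | 1925 | 1975 | 2076 | 2116 | 2313 |
|---|---|---|---|---|---|
| 750 | 0.70 | 0.57 | 0.39 | 0.33 | 0.17 |
| 1500 | 2.07 | 1.74 | 1.28 | 1.15 | 0.71 |

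The total flux $F$ of the nine features can be inferred from published numbers. In the fullerene ring, the four fundamental bands have surface brightnesses of 6.81, 2.98, 1.74, and 12.9, and the 6.5 μm combination band has 0.80, in units of $10^{-3}$ erg s⁻¹ cm⁻² sr⁻¹ [11]. The combination bands, including the one at 6.5 μm, carry about 17% of the total emission [3]. Hence

$$\frac F{F_3}\approx\frac{(17/83)\times24.4-0.80}{1.74}\approx2.4 . \tag{27}$$

The core and central-star apertures both give 2.5.

The individual fluxes are not tabulated in Ref. [3], but the 4.3 μm feature is reported to be the strongest. I use the distribution most favorable to MA under this constraint. Minimizing $Y$ is a linear problem whose extreme points share the flux equally among a subset of features containing the strongest one. A feature lowers $Y$ only if its $1/\Phi$ is below the mean over that subset.

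By Table II, the minimum is reached with the features at 1925, 1975, 2076, and 2313 cm⁻¹. The harmonic mean of their $\Phi$ is 0.35 at 750 K and 1.23 at 1500 K. These are the largest values of $F/F_3$ that MA can produce, so

$$Y\gtrsim6.9\quad(750\ {\rm K}),\qquad Y\gtrsim1.9\quad(1500\ {\rm K}). \tag{28}$$

A linear dipole fails at both temperatures. At 750 K, MA alone gives at most 15% of the weighted flux, and Eq. (24) shows that $Y_{\rm EA}$ is at least 2.6 times $Y_{\rm MA}$. At 1500 K the inequality shows that EA is present, but not that it dominates.

The restriction to bond anharmonicity can be removed by reading the inequality in reverse. For an arbitrary potential, set every $\gamma_j^2$ equal to the largest eigenvalue $\gamma^2$ of $\Lambda$. The same arithmetic shows that a linear dipole requires $\gamma\gtrsim2.0\times10^6$ cm⁻² at 750 K, or $1.4\times10^6$ cm⁻² at 1500 K. For comparison, $\omega_4^2=2.04\times10^6$ cm⁻². The force constants would have to fluctuate by roughly 70–100% of the stiffness of the highest IR mode.

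This comparison is conditional on the interpretation of the astronomical data. It assumes thermal emission and attributes all nine features to C₆₀, although C₇₀ may contribute [3]. The blended 7.0 μm band is much brighter, relative to the 8.5 μm band, than the laboratory strengths of C₆₀ predict. If half of the blended flux were removed in Eq. (27), $F/F_3$ would fall to 1.1. A linear dipole would then still fail at 750 K, by a factor of three, but not at 1500 K.

The bound does not decide the origin of bands near the fundamentals. At 1547 cm⁻¹ the low-temperature envelope is about 70 km/mol, far above the measured 2 km/mol [9], so that band may well be mechanical. The envelope is similarly large between 600 and 1000 cm⁻¹, a region that Ref. [5] also left unexplained.

## IV. CONCLUSION

The weakness of mechanical absorption at high frequencies, found in Ref. [5] for one model at lowest order, follows from an exact inequality. Equation (9) holds for any potential and temperature and is optimal for narrow bands. Equation (21) evaluates it for anharmonic bonds on top of any harmonic force field. Equation (24) bounds the electrical part from both sides without neglecting interference.

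These three relations are exact for the Hamiltonian of Eq. (1). The numerical limits rest on estimated bond fluctuations, and the test with Tc 1 rests also on the emission model. Within those assumptions, electrical anharmonicity is required for the bands above 1900 cm⁻¹, and it dominates them if the emitting molecules are no hotter than 750 K. A laboratory measurement of the integrated absorption above 2300 cm⁻¹, compared with Eq. (22), would remove the astronomical assumptions.
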